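\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Ent{\mathsf{H}}
\newcommand\Inf{\mathsf{I}}
\newcommand\hh{\mathsf{h}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The admissibility threshold]{The admissibility threshold for Zariski dense matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix group is called admissible if it supports a continuous wavelet inversion formula. Explicit criteria are known for classes of abelian and solvable groups. We treat the opposite case of Zariski dense groups. In every odd dimension $n\ge3$ we show that, apart from two elementary obstructions, admissibility is governed by the critical exponent $\delta$ of a Poincar\'e series in the singular values. The group is admissible if $\delta<1$, and it is not admissible if $\delta>1$. In even dimensions $n\ge4$ the second statement holds with a modified exponent, and an example in dimension four shows that a modification is needed. The case $\delta=1$ is left open.

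The main step is a theorem of Kakeya type: the limit planes of a Zariski dense semigroup with enough entropy cover a set of positive Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the construction of wavelet transforms from matrix groups. A closed subgroup $H<\GL(n,\R)$, the \emph{dilation group}, acts together with the translations on ${\rm L}^2(\R^n)$ by
\[
\pi(x,h)\psi(y)=|\det h|^{-1/2}\psi(h^{-1}(y-x)).
\]
One calls $H$ \emph{admissible} if there is a $\psi\in{\rm L}^2(\R^n)$ such that every $f\in{\rm L}^2(\R^n)$ is given by the weak integral
\[
f=\int_H\int_{\R^n}\langle f,\pi(x,h)\psi\rangle\,\pi(x,h)\psi\;dx\,\frac{dh}{|\det h|}.
\]

The basic problem is to find out which groups are admissible. Laugesen, Weaver, Weiss and Wilson \cite{LWWW} gave conditions in terms of stabilizers. F\"uhr \cite{Fu} showed that the decisive property is the existence of a measurable fundamental domain for the dual action, which leaves the task of recognizing this property in a given group. That was done for singly generated groups in \cite{LSST}, and for abelian groups with real spectrum and a class of solvable groups by Bruna, Cuf\'{\i}, F\"uhr and Mir\'o \cite{BCFM}; see also \cite{ACO}. The method of \cite{BCFM} is to embed a discrete group cocompactly in a connected one and to compute in its Lie algebra. However, two generic matrices generate a Zariski dense group, and for discrete groups of this kind no such reduction is available in general.

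We show that Zariski dense groups obey a criterion of a different nature. Let $\Gamma$ be the group obtained by rescaling the elements of $H$ to determinant $\pm1$. Let $\delta$ be the abscissa of convergence of
\[
\sum_{\gamma\in\Gamma}\ \prod_{i=1}^n\max(1,\sigma_i(\gamma))^{-s},
\]
where $\sigma_1\ge\dots\ge\sigma_n$ are the singular values. Exclude the groups containing $\SL(n,\R)$ and those with $|\det|\equiv1$, which are not admissible. Our main result, Theorem \ref{thm:main}, says that for odd $n\ge3$
\[
\delta<1\ \Longrightarrow\ H\text{ is admissible},\qquad
\delta>1\ \Longrightarrow\ H\text{ is not admissible}.
\]
For even $n\ge4$ the second implication holds with a modified exponent $\delta_*\le\delta$. No finite generation or hyperbolicity is assumed. We do not decide the critical case $\delta=1$ for odd $n$, nor the range $\delta_*\le1\le\delta$ for even $n$.

The first implication is a Borel--Cantelli argument, and the content of the theorem lies in the second, which is false without Zariski density. To prove it we show that a certain fractal family of planes of dimension $\lceil n/2\rceil$, consisting of vectors that the group contracts to zero, covers a set of positive measure. For $n=3$ this is close to the dimension formula of Li, Pan and Xu \cite{LPX} combined with Marstrand's projection theorem. For $n\ge4$ the planes have codimension at least two, and that route is no longer available.

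The paper is organized as follows. Section \ref{sect:adm} states the main theorem and reduces it to a recurrence theorem for linear actions. Section \ref{sect:schottky} constructs free semigroups which capture the growth of $\Gamma$. Section \ref{sect:entropy} proves an entropy formula for these semigroups (Theorem \ref{thm:entropy}). It belongs to the line of work begun by Hochman \cite{Ho} and continued, for non-conformal systems, in \cite{HR,LPX} and by Li, Pan and Zhang \cite{LPZ}, who treat self-affine measures in all dimensions. We need a version for intermediate Oseledets directions and give a full proof. Section \ref{sect:lebesgue} passes from entropy to positive Lebesgue measure (Theorem \ref{thm:planes}) and completes the proof. Section \ref{sect:ex} contains examples concerning the roles of Zariski density and of the parity of $n$.

\section{Admissible groups and Poincar\'e series}\label{sect:adm}

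The \emph{dual action} of $H$ on $\R^n$ is $x\mapsto h^Tx$. A function $\psi$ yields the inversion formula if and only if it satisfies the Calder\'on condition \cite{LWWW}
\begin{equation}\label{eq:calderon}
\int_H|\widehat\psi(h^Tx)|^2\,dh=1\quad\text{for almost every }x .
\end{equation}
We use the following characterization \cite[Theorem 6]{Fu}.

\begin{thm}\label{thm:fuehr}
A closed subgroup $H<\GL(n,\R)$ is admissible if and only if the following hold for the dual action.
\begin{enumerate}
\item[(i)] Some Borel set meets each orbit in an invariant conull Borel set exactly once.
\item[(ii)] Almost every stabilizer is compact.
\item[(iii)] The function $|\det|$ differs from the modular function of $H$.
\end{enumerate}
\end{thm}

We call a matrix group \emph{Zariski dense} if its Zariski closure contains $\SL(n,\R)$. Its commutator subgroup is then Zariski dense as well. Put
\[
\Gamma_H=\{|\det h|^{-1/n}h:h\in H\}.
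\]

\begin{lemma}\label{lem:structure}
Let $n\ge2$ and let $H$ be closed and Zariski dense. If $H\supset\SL(n,\R)$, then $H$ is not admissible. Otherwise $\Gamma_H$ is discrete and $H$ is unimodular, so that admissibility requires $|\det|\not\equiv1$ on $H$.
\end{lemma}

\begin{proof}
In the first case all stabilizers are noncompact. Otherwise the Lie algebra of $H\cap\SL(n,\R)$ is a proper ideal of $\mathfrak{sl}(n,\R)$, so $[H,H]$ is discrete. The identity component of $\overline{\Gamma_H}$ normalizes this discrete Zariski dense group. Hence it centralizes it, and is therefore trivial. Thus $\Gamma_H$ is discrete and the identity component of $H$ is central, which gives unimodularity.
\end{proof}

\begin{defn}
Let $\kappa(g)=(\log\sigma_1(g),\dots,\log\sigma_n(g))$. For $v_1\ge\dots\ge v_n$ with sum zero put
\[
\varphi(v)=\sum_{i=1}^n\max(v_i,0),\qquad
\varphi_*(v)=\begin{cases}\varphi(v),& n\text{ odd},\\[2pt]
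\varphi(v)+\frac n4\,(v_{n/2}-v_{n/2+1}),& n\text{ even}.\end{cases}
\]
For a discrete group $\Gamma$ of matrices of determinant $\pm1$, let $\delta(\Gamma)$ and $\delta_*(\Gamma)$ be the abscissae of convergence of $\sum_\gamma e^{-s\varphi(\kappa(\gamma))}$ and $\sum_\gamma e^{-s\varphi_*(\kappa(\gamma))}$. Thus $\delta_*\le\delta$, with equality for odd $n$.
\end{defn}

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $H<\GL(n,\R)$ be closed and Zariski dense. Assume that $H\not\supset\SL(n,\R)$ and that $|\det|\not\equiv1$ on $H$.
\begin{enumerate}
\item[(a)] If $\delta(\Gamma_H)<1$, then $H$ is admissible.
\item[(b)] If $\delta_*(\Gamma_H)>1$, then $H$ is not admissible.
\end{enumerate}
\end{thm}

Part (b) rests on the following recurrence theorem, whose proof occupies Sections \ref{sect:schottky}--\ref{sect:lebesgue}.

\begin{thm}\label{thm:recurrence}
Let $n\ge3$ and let $\Gamma$ be a discrete Zariski dense group of matrices of determinant $\pm1$ with $\delta_*(\Gamma)>1$. Then the set of $x\in\R^n$ whose $[\Gamma,\Gamma]$-orbit accumulates at $0$ has positive Lebesgue measure.
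\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=H^T$ and $\Gamma=\Gamma_L$. Transposition does not change the exponents.

(a) For a ball $B$ about the origin, $|B\cap\gamma^{-1}B|\le C_Be^{-\varphi(\kappa(\gamma))}$, which is summable over $\Gamma$. By Borel--Cantelli, the cone of those $x$ for which $|\gamma x|\to\infty$ as $\gamma\to\infty$ is conull. After removing countably many proper eigenspaces we obtain an invariant conull cone $U$ on whose rays $\Gamma$ acts freely.

Each orbit of rays in $U$ contains a finite, nonzero number of rays on which $|x|\le|\gamma x|$ for all $\gamma$. Choosing the lexicographically first one gives a Borel set $\Sigma$ of unit vectors representing each orbit once. Let $I\subset\R_+$ be a Borel transversal for the closed subgroup of positive scalars in $L$. Then $L$ acts freely on $U$ with fundamental domain $I\Sigma$, and Theorem \ref{thm:fuehr} applies.

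(b) Suppose that $\psi$ satisfies \eqref{eq:calderon}. Let $\Gamma_1=[\Gamma,\Gamma]=[L,L]$, let $X\subset L$ be a Borel transversal for $L/\Gamma_1$, and put $F(x)=\int_X|\widehat\psi(hx)|^2dh$. By unimodularity, $\sum_{\gamma\in\Gamma_1}F(\gamma x)=1$ almost everywhere. Since $\Gamma_1$ preserves volume,
\[
\int F(x)\,\#\{\gamma\in\Gamma_1:|\gamma x|\le1\}\,dx=|\{x:|x|\le1\}|<\infty .
\]
The counting function is $\Gamma_1$-invariant, so it is finite almost everywhere. This contradicts Theorem \ref{thm:recurrence}.
\end{proof}

\section{From discrete groups to Schottky systems}\label{sect:schottky}

Let $N$ and $N^+$ be the groups of lower and upper triangular unipotent matrices, with the metric $\|\log\xi-\log\xi'\|$. We identify $\xi\in N$ with the flag spanned by its leading columns, and $\eta\in N^+$ with the flag spanned by its trailing columns. The action on flags is written $g\cdot\xi$ and $g\cdot\eta$. Let $\Xi\subset N$ and $Z\subset N^+$ be closed balls about the identity, of a small radius depending only on $n$.

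Let $G_\eps$ be the set of products $g=\xi_gD(g)\eta_g$, where $\xi_g\in N$ and $\eta_g\in N^+$ are within $\eps$ of the identity, and $D(g)$ is invertible and diagonal with $|D(g)_{i+1}/D(g)_i|\le\eps$. We fix a sufficiently small $\eps_0$. For $g\in G_{\eps_0}$, the Gauss decompositions of $\eta_g\xi$ and $\xi_g^{-1}\eta$ show that $\xi\mapsto g\cdot\xi$ and $\eta\mapsto g^{-1}\cdot\eta$ are $\frac12$-contractions of $\Xi$ and $Z$ into themselves, and that
\begin{equation}\label{eq:gauss}
g\xi=(g\cdot\xi)\,D(g)\,p,\qquad g\,(g^{-1}\cdot\eta)=\eta\,q\,D(g).
\end{equation}
Here $p$ is upper triangular, $q$ is lower triangular, and $\|p-1\|,\|q-1\|\le\frac12$.

\begin{defn}
A \emph{Schottky system} is a finite set $A\subset G_{\eps_0}\cap\SL(n,\R)$ which generates a discrete Zariski dense group, and for which the sets $a\cdot\Xi$, $a\in A$, are pairwise disjoint. Its \emph{entropy} is $\hh=\log\#A$.
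\end{defn}

Distinct words of equal length in $A$ give matrices that are distinct even up to sign. Let $(\omega_i)_{i\in\mathbb Z}$ be independent and uniform in $A$. We call $(\omega_i)_{i\le0}$ the \emph{past} and $(\omega_i)_{i\ge1}$ the \emph{future}, and put
\[
u_m=\omega_1\cdots\omega_m,\qquad \xi=\lim_m u_m\cdot1\in\Xi,\qquad \eta=\lim_m\omega_0^{-1}\omega_{-1}^{-1}\cdots\omega_{-m}^{-1}\cdot1\in Z.
\]
Let $Y=Y(\eta,\xi)\in N$ be the first factor in the Gauss decomposition of $\eta^{-1}\xi$, and let $E=\eta Y$. We take $\Xi$ and $Z$ so small that $\|E^{\pm1}-1\|\le\frac1{10}$. The entries of $Y$ are rational functions on $Z\times\Xi$ whose denominators are bounded above and below.

A superscript $m$ denotes the same quantity for the shifted sequence $(\omega_{i+m})_i$. By \eqref{eq:gauss} we have $u_m\eta^m=\eta N_mD_m$, with $N_m\in N$ and $D_m$ diagonal, both determined by $\eta$ and $u_m$. Since $u_m\cdot\xi^m=\xi$, this gives
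\begin{equation}\label{eq:cocycle}
Y=N_mD_mY^mD_m^{-1},\qquad u_mE^m=ED_m .
\end{equation}
Each ratio $|D_{m,i}/D_{m,i+1}|$ grows at every step by a factor between $2$ and a constant. Consequently $N_m=Y+O(2^{-m})$ and $\kappa(u_m)=\log|D_m|+O(1)$. By the ergodic theorem, $\frac1m\log|D_m|$ converges almost surely to the \emph{Lyapunov vector} $\lambda$, where $\lambda_1>\dots>\lambda_n$. Each $\lambda_i$ is within $\log2$ of the average of $\log|D(a)_i|$ over $a\in A$.

We need three standard facts about Zariski dense subgroups of $\SL(n,\R)$.
\begin{enumerate}
\item[(L)] (Benoist \cite{Be}.) Consider the elements whose eigenvalues have distinct moduli. The decreasingly ordered logarithms of these moduli span rays whose closure is a convex cone with nonempty interior in $\{\sum v_i=0\}$.
\item[(C)] (Goldsheid--Guivarc'h; see \cite[Chapter 13]{BQ}.) The vector $(\kappa(u_m)-m\lambda)/\sqrt m$ converges in law to a nondegenerate Gaussian on $\{\sum v_i=0\}$.
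\item[(R)] (Guivarc'h; see \cite[Theorem 14.1]{BQ}.) For nonzero polynomials $P$ of bounded degree, $\PP(|P(\xi)|\le s\|P\|)\le Cs^c$ for all $s>0$, with constants $C,c>0$. The same holds for $\eta$.
\end{enumerate}
The cited form of (R) bounds the stationary measure of neighborhoods of hyperplanes in a proximal, strongly irreducible representation. It implies ours. Indeed, the entries of $\xi$ are minors of its leading columns, and its leading principal minors equal $1$. So $P(\xi)$ is a linear functional of $\xi v_0$, for the highest weight vector $v_0$ of a fixed irreducible representation.

Discreteness enters through the next lemma and through the proposition after it.

\begin{lemma}\label{lem:separation}
Let $1\le j<n$. There is $C$ such that, with probability tending to $1$ in $\eta$ as $m\to\infty$, all pairs of distinct words $u,u'$ of length $m$ satisfy
\[
\sup_{\xi\in\Xi}|Y_{j+1,j}(\eta,u\cdot\xi)-Y_{j+1,j}(\eta,u'\cdot\xi)|\ge e^{-Cm}.
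\]
\end{lemma}

\begin{proof}
The number $Y_{j+1,j}(\eta,g\cdot\xi)$ is a quotient of two minors of $\eta^{-1}g\xi$. The difference of these quotients for $g,g'\in\SL(n,\R)$ has a numerator $P_{g,g'}(\eta,\xi)$ which is polynomial in all variables.

Suppose $P_{g,g'}\equiv0$. For a generic $j$-plane $W$ and generic subspaces $V'\subset V$ of dimensions $n-j-1$ and $n-j+1$, the lines $gW\cap V$ and $g'W\cap V$ then agree modulo $V'$. Varying $V'$, and then $V$, gives $gW=g'W$. Hence $g'=\pm g$.

A positive continuous semialgebraic function on a closed semialgebraic set decays at most polynomially \cite[Section 2.6]{BCR}. By discreteness, $u^{-1}u'$ stays a fixed distance from $\pm1$, so $\|P_{u,u'}\|\ge e^{-O(m)}$. Choose $\xi\in\Xi$ with $\|P_{u,u'}(\cdot,\xi)\|\ge e^{-O(m)}$. By (R), $|P_{u,u'}(\eta,\xi)|\ge e^{-O(m)}$ outside an event of probability $e^{-3\hh m}$. The denominators are at most $e^{O(m)}$, and there are at most $e^{2\hh m}$ pairs.
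\end{proof}

For fixed $1\le j<n$ we introduce the linear forms
\begin{equation}\label{eq:chi}
\chi(v)=\sum_{l>j}(v_j-v_l),\qquad \chi^*(v)=\sum_{i\le j}(v_i-v_{j+1}).
\end{equation}
The first two steps of the following proof adapt arguments from \cite{AMS,Qu}. See \cite{Sk} for a related construction of large free semigroups.

\begin{prop}\label{prop:construction}
Let $\Gamma$ be as in Theorem \ref{thm:recurrence} and let $j=\lceil n/2\rceil$. Then a conjugate of $\Gamma_1=[\Gamma,\Gamma]$ contains a Schottky system with $\lambda_j>0$ and $\chi(\lambda)<\min(\hh,\chi^*(\lambda))$.
\end{prop}

\begin{proof}
Put $\iota v=(-v_n,\dots,-v_1)$, so that $\kappa(\gamma^{-1})=\iota\kappa(\gamma)$. On vectors with sum zero we have $(\chi^*-\chi)(v)=-jv_{j+1}-(n-j)v_j$. If $v=\iota v$ is decreasing, then
\begin{equation}\label{eq:symmetric}
v_j\ge0,\qquad(\chi^*-\chi)(v)\ge0,\qquad\chi(v)=\varphi_*(v).
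\end{equation}
The cone in (L) for $\Gamma_1$ is $\iota$-invariant, so it has an $\iota$-fixed interior point. At this point one of the two inequalities in \eqref{eq:symmetric} is strict. Since $n\ge3$, neither linear form vanishes identically, and a perturbation makes both strict. After conjugation, $\Gamma_1$ therefore contains a diagonal matrix $g$ such that $w=\log|g|$ is strictly decreasing, $w_j>0$ and $(\chi^*-\chi)(w)>0$. Below, implicit constants depend only on $\Gamma$ and $g$.

\emph{Step 1: positioning.} By Zariski density, every element of a given compact set of invertible matrices can be moved into a compact subset of the open Gauss cell by one of finitely many elements of $\Gamma_1$. This works on either side. Let $\gamma=ke^vk'$ be a singular value decomposition. Choose $f$ with $fk=\xi_1p$, where $\xi_1\in N$ and $p$ is upper triangular. The matrix $e^{-v}pe^vk'$ is bounded, so we can choose $f'$ with $e^{-v}pe^vk'f'=\xi_2D_2\eta_2$ in a compact part of the cell. Then
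\[
f\gamma f'=(\xi_1e^v\xi_2e^{-v})(e^vD_2)\,\eta_2
\]
has bounded unipotent factors.

Fix $\eps_1\le\eps_0$ so small that products of three elements of $G_{\eps_1}$ lie in $G_{\eps_0}$. For such products $\log|D|$ is additive up to $O(1)$. For all integers $t$ from some $t_0$ on, the element $g^tf\gamma f'g^t$ lies in $G_{\eps_1}$ and has $\log|D|=\kappa(\gamma)+2tw+O(1)$.

\emph{Step 2: separation.} Suppose that $a,a'\in G_{\eps_1}$ have the same $\log|D|$ up to $O(1)$, and that $a\cdot\Xi$ meets $a'\cdot\Xi$. Then $a^{-1}a'$ is bounded, by \eqref{eq:gauss}. Since $\Gamma$ is discrete, a greedy choice gives the following. Let $S\subset\Gamma$ have $\kappa(S)$ within distance $1$ of $v$, and let $t\ge t_0$. Then Step 1 produces a set $S^{(t)}\subset G_{\eps_1}\cap\Gamma$ with pairwise disjoint images of $\Xi$ such that
\[
\log\#S^{(t)}\ge\log\#S-O(1),\qquad\log|D|=v+2tw+O(1)\ \text{ on }S^{(t)}.
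\]
If $S$ lies in one coset of $\Gamma_1$, then $S^{(t)}$ lies in the same coset.

\emph{Step 3: passing to one coset.} Let $1<s<s'<\delta_*(\Gamma)$. There are arbitrarily large $v$ and sets $S$ as in Step 2 with $\log\#S\ge s'\varphi_*(v)$. The words of length $m$ in $S^{(t_0)}$ are distinct group elements, with $\kappa=m(v+O(1))$. Sort them by the number of occurrences of each letter and by the approximate value of $\kappa$. There are only polynomially many classes as $m\to\infty$. Taking first $v$ and then $m$ large, we find arbitrarily large $v'$ and sets $S_1$ in one coset of $\Gamma_1$, with $\kappa(S_1)$ within $1$ of $v'$ and $\log\#S_1\ge s\varphi_*(v')$.

\emph{Step 4: Zariski density and symmetrization.} Choose elements $c_1=1,c_2,\dots,c_q\in\Gamma_1$, distinct up to sign, which generate a Zariski dense subgroup. For $c_0\in\Gamma_1$ in a nonempty Zariski open set, the products $c_ic_0$ lie in the open Gauss cell and have distinct $N$-components. For large $t$ the set $S_0=\{g^tc_ic_0g^t:1\le i\le q\}$ lies in $G_{\eps_1}$. Its images of $\Xi$ are disjoint, because $g^t\cdot\Xi$ shrinks to a point. Put
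\[
A=S_1^{(t)}\,(S_1^{-1})^{(t)}\,S_0\subset\Gamma_1 .
\]
The images of $\Xi$ under these triple products are disjoint, and $AA^{-1}$ contains a conjugate of $\{c_1,\dots,c_q\}$. So $A$ is a Schottky system, and
\[
\lambda=v'+\iota v'+6tw+O(1),\qquad\hh\ge2s\varphi_*(v')-O(1).
\]
By \eqref{eq:symmetric} we can fix $t$, independently of $v'$, so that $\lambda_j>0$ and $\chi(\lambda)<\chi^*(\lambda)$. Finally,
\[
\chi(\lambda)\le\varphi_*(v'+\iota v')+O(t)\le2\varphi_*(v')+O(t),
\]
which is less than $\hh$ for large $v'$.
\end{proof}

\section{An entropy formula for Schottky systems}\label{sect:entropy}

We fix a Schottky system. In this section, entropies $\Ent$, mutual informations $\Inf$ and conditional probabilities are always conditioned on the past, and ``a function of $z$'' means a function of $z$ and the past. We write $\Ent_\eta$ for entropy at a fixed past, so that $\Ent=\EE\,\Ent_\eta$.

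A \emph{block} is an interval $[j,j+d]\subset[1,n]$ with integer endpoints and $d\ge1$. We attach to it
\[
y=(Y_{j+a,j})_{1\le a\le d},\qquad O=(Y_{j+a,j+a'})_{1\le a,a'\le d},\qquad\Lambda_m={\rm diag}(D_{m,j+a}/D_{m,j})_{1\le a\le d},
\]
and the \emph{rates} $r_a=\lambda_j-\lambda_{j+a}$. Thus $0<r_1<\dots<r_d$ and $|\Lambda_{m,a}|=e^{-r_am+o(m)}$. Let $t_m$ and $O_m$ be the parts of $N_m$ corresponding to $y$ and $O$. Then \eqref{eq:cocycle} becomes
\begin{equation}\label{eq:affine}
y=T_m(y^m),\qquad T_m(x)=t_m+O_m\Lambda_mx,\qquad O\Lambda_m=O_m\Lambda_mO^m .
\end{equation}
A \emph{block variable} $z$ is the tuple of the vectors $y$ for a family of blocks with disjoint interiors. Let $r(z)$ be the sum of the rates of all its coordinates, and put $\beta(z)=\Ent(\omega_1\mid z)$.

\begin{thm}\label{thm:entropy}
Every block variable satisfies $\beta(z)=\max(0,\hh-r(z))$.
\end{thm}

The proof is by induction on the number of coordinates. In a minimal counterexample we first show that $z$ determines the matrices $O$. This forces many words to give almost the same map $T_m$, and, following Hochman's strategy, we deduce that the law of $z$ is almost invariant under small translations. That will contradict an upper bound on its local entropy.

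We write $[x]_t$ for the dyadic cube containing $x$ with side length in $(e^{-t}/2,e^{-t}]$. Estimates involving $o(m)$ hold in probability. The discrete variables concerned take $e^{O(m)}$ values, so the exceptional events change entropies only by $o(m)$.

\begin{lemma}\label{lem:predict}
Let $z$ be a function of $(\eta,\xi)$, with values in a compact metric space, such that $z$ and $z^m$ determine each other given $u_m$. Put $\beta=\Ent(\omega_1\mid z)$.
\begin{enumerate}
\item[(a)] $\Ent(u_m\mid z)=\beta m$, and $-\log\PP(u_m\mid z)=\beta m+o(m)$ almost surely.
\item[(b)] For $\eps>0$ there is a strictly positive probability vector $q(\cdot\mid\eta,z)$ on $A$, continuous in $(\eta,z)$, with $\EE[-\log q(\omega_1\mid\eta,z)]\le\beta+\eps$.
\item[(c)] Let $\cC_m$ be random variables. Suppose that for each $\eps>0$, uniformly in $i\le(1-\eps)m$, the pair $(\cC_m,u_i)$ determines $z^i$ up to an error tending to $0$ in probability. Then $\Ent(u_m\mid\cC_m)\le\beta m+o(m)$.
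\end{enumerate}
\end{lemma}

\begin{proof}
We have $\PP(u_m\mid z)=\prod_{i<m}\PP(\omega_{i+1}\mid z^i,u_i)$, so (a) follows from stationarity and the ergodic theorem. For (b), mix the conditional law of $\omega_1$ with a small multiple of the uniform law and approximate by continuous functions. For (c), use the chain rule and evaluate $q$ at the approximate value of $z^i$.
\end{proof}

Now single out one block $y\in\R^d$ of a block variable $z$, and let $\cR$ denote the other blocks. Let $z^-$ be $z$ with the coordinate $y_d$ deleted, and put
\[
\alpha=(\beta(z^-)-\beta(z))/r_d .
\]
The next lemma is a form of the Ledrappier--Young formula; compare \cite{LL}.

\begin{lemma}\label{lem:LY}
As $t\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $-\log\PP([y_d]_t\mid z^-)\le\alpha t+o(t)$ in probability.
\item[(b)] $\Ent([y_d]_t\mid z^-)\ge\alpha t-o(t)$. In particular, $\alpha\le1$.
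\item[(c)] If $\beta(y_{\le a},\cR)=\beta(\cR)-r_1-\dots-r_a$ for all $a<d$, then
\[
\Ent([y]_t\mid\cR)=(d-1+\alpha)t+o(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lfloor t/r_d\rfloor$ and $u=u_m$. By Bayes' formula,
\[
\PP([y_d]_t\mid z^-)=\frac{\PP(u\mid z^-)\;\PP([y_d]_t\mid u,z^-)}{\PP(u\mid[y_d]_t,z^-)} .
\]
Given $(u,z^-)$, the variable $[y_d]_t$ takes $e^{o(m)}$ values. The quotient $\PP(u\mid[y_d]_t,z^-)/\PP(u\mid z)$ has mean at most $1$. So (a) follows from Lemma \ref{lem:predict}(a). Lemma \ref{lem:predict}(c) applies to $([y]_t,\cR)$ and gives $\Ent(u\mid[y]_t,\cR)=\beta(z)m+o(m)$. This implies (b).

For (c), use induction on $d$ and write
\[
\Ent([y]_t\mid\cR)=(\beta(\cR)-\beta(z))m+\Ent([y]_t\mid u,\cR)+o(m).
\]
The first term is $(r_1+\dots+r_{d-1}+\alpha r_d)m$. By \eqref{eq:affine}, the second is, up to $o(m)$, the entropy of $([y_a]_{t-r_am})_{a<d}$ given $\cR$. By induction, $[y_{<d}]_t$ has the maximal entropy $(d-1)t+o(t)$ given $\cR$. Hence its coarsening also has maximal entropy, namely $\sum_{a<d}(t-r_am)+o(m)$.
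\end{proof}

We now set up the induction. Theorem \ref{thm:entropy} holds for the empty variable. Let $z$ be a counterexample with the fewest coordinates, and put $\beta=\beta(z)$. Lemma \ref{lem:LY}(b) gives $\beta\ge\hh-r(z)$, so we must have $\beta>\max(0,\hh-r(z))$. Every block variable $z'$ that has fewer coordinates and is a function of $z$ satisfies $\beta(z')\ge\beta>0$, and hence $\beta(z')=\hh-r(z')$. Therefore
\begin{equation}\label{eq:standing}
\beta>0,\quad\text{and for every block, }\alpha<1\text{ and Lemma \ref{lem:LY}(c) applies.}
\end{equation}
We keep this $z$ for the rest of the section.

We shall discretize affine maps as follows. Give the affine group of $\R^d$ the left invariant word metric of a compact generating neighborhood of the identity. Using a maximal separated set, partition it into Borel sets of bounded diameter, called \emph{classes}, such that a ball of radius $s$ meets $e^{O(s+1)}$ classes. The class of $T$ provides a representative $T'$ with $T^{-1}T'$ in a fixed compact set. Conversely, if $T_0^{-1}T$ and its inverse have coefficients at most $e^s$, then $T_0$ leaves $e^{O(s+1)}$ possibilities for the class of $T$.

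\begin{lemma}\label{lem:orientation}
For every block, $O$ is a function of $z$.
\end{lemma}

\begin{proof}
Let $F_a$ be the span of the first $a$ columns of $O$. The $a$-th row of $O^{-1}$ is determined by $F_{a-1}$. Suppose the lemma fails, and let $i\le d-1$ be the largest index for which $F_i$ is not a function of $z$.

We have $\Ent(\omega_1\mid z,F_i)<\beta$. Otherwise Lemma \ref{lem:predict}(a) would make $F_i$ conditionally independent of every $u_m$ given $z$, and hence of itself. It follows that the law of $F_i$ given $z$ has no atoms. Indeed, on an atom of mass $p$ we would have $\PP(u_m\mid z)\ge p\,\PP(u_m\mid z,F_i)$, against Lemma \ref{lem:predict}(a). Let $\omega'$ have the same past as $\omega$, and a conditionally independent future given $z$. Then $z'=z$, and $F_i'\ne F_i$ almost surely. Write $u=u_m$ and $u'=u_m'$.

Let $\widetilde O$ be the matrix whose inverse is $O^{-1}$ with the first $i+1$ rows replaced by those of the identity. It is a function of $z$. Put
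\[
\widetilde\Lambda={\rm diag}\big(e^{-m\max(r_a,r_{i+1})}\big)_a,\qquad P(x)=y+\widetilde O\widetilde\Lambda x .
\]
The matrix $O^{-1}\widetilde O$ is block diagonal, with an upper block of size $i+1$ and the identity as lower block. So it commutes with $\widetilde\Lambda$.

Let $\cC$ consist of the class of $P$ together with $\cR$. This is a function of $z$. It determines $y$ up to an error $O\widetilde\Lambda x$ with $x$ bounded. By \eqref{eq:affine}, the pair $(\cC,u_k)$ determines $y^k$ up to $O^k\Lambda_k^{-1}\widetilde\Lambda x$, which is small for $k\le(1-\eps)m$. Thus $\Ent(u\mid\cC)\le\beta m+o(m)$, and likewise for $u'$. Since $\Ent(u,u'\mid z)=2\beta m$, we get
\begin{equation}\label{eq:two}
\Inf(u,u';z\mid\cC)=o(m).
\end{equation}

\emph{Case $i=d-1$.} Put $t=r_dm$ and $K=(r_d-r_{d-1})m$. Here $\widetilde O=1$, and we may take $\cC=([y]_t,\cR)$. By \eqref{eq:two} and Lemma \ref{lem:LY}(c),
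\begin{equation}\label{eq:cross}
\Ent([y]_{t+K}\mid\cC,u,u')=(d-1+\alpha)K+o(m).
\end{equation}
Let $\theta_m$ be the last row of $O_m^{-1}$. Given $u$, the number $\theta_my$ is a constant plus $\Lambda_{m,d}\,y_d^m$, and $\cC$ determines $y^m_{<d}$ up to $e^{-K+o(m)}$. Hence, again by Lemma \ref{lem:LY}(c),
\[
\Ent([\theta_my]_{t+K}\mid\cC,u)\le\Ent([y_d]_K\mid[y_{<d}]_K,\cR)+o(m)=\alpha K+o(m).
\]
The same holds for $\theta_m'$ and $u'$. The rows $\theta_m$ and $\theta_m'$ converge to linearly independent rows. So $\theta_my$, $\theta_m'y$ and $d-2$ suitable coordinates determine $y$, and the left side of \eqref{eq:cross} is at most $(2\alpha+d-2)K+o(m)$. This gives $\alpha\ge1$, contrary to \eqref{eq:standing}.

\emph{Case $i\le d-2$.} Let $s=O_{i+2,i+1}$. This is the coordinate of the block $[j+i+1,j+i+2]$, and it has rate $r_{i+2}-r_{i+1}$. The row $\theta$ of $O^{-1}$ with index $i+2$ is a function of $z$, and has the form $(*,\dots,*,-s,1,0,\dots,0)$. Put $t=(r_{i+2}-r_i)m$. From $O^{-1}O_m=\Lambda_m(O^m)^{-1}\Lambda_m^{-1}$ we obtain
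\[
|\theta O_me_a|\le e^{-t+o(m)}\quad\text{and}\quad|\theta O_m'e_a|\le e^{-t+o(m)}\qquad(a\le i).
\]
The vectors $O_me_a$ and $O'_me_a$ converge to vectors spanning $F_i+F_i'=F_{i+1}$, and this space projects onto the first $i+1$ coordinates. So $(u,u')$ determines $\theta$ up to $e^{-t+o(m)}$. By \eqref{eq:two},
\begin{equation}\label{eq:slope}
\Ent([s]_t\mid\cC)=o(m).
\end{equation}

Next consider two futures $\omega,\widehat\omega$ with the same $u$ and the same $y_{\le i}$. By \eqref{eq:affine},
\[
\widehat y-y=O\Lambda_mx,\qquad O^{-1}\widehat O=\Lambda_mM\Lambda_m^{-1},
\]
where $x$ is bounded, $x_{\le i}=0$, and $M$ is bounded and lower unipotent. The entries of $\widetilde\Lambda^{-1}\Lambda_m$ have moduli $e^{m\max(r_{i+1}-r_a,0)+o(m)}$, and these exponents are nonincreasing in $a$. It follows that $P^{-1}\widehat P$ and its inverse have coefficients at most $e^{o(m)}$. Thus $\Ent(\cC\mid u,y_{\le i},\cR)=o(m)$, and \eqref{eq:slope} gives $\Ent([s]_t\mid u,y_{\le i},\cR)=o(m)$. Shifting by $m$ turns this into
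\[
\Ent([s]_K\mid y_{\le i},\cR)=o(m),\qquad K=(r_{i+1}-r_i)m .
\]
But $(y_{\le i},s,\cR)$ is a block variable that has fewer coordinates than $z$ and is a function of $z$. By the induction hypothesis its block $s$ has $\alpha=1$. This contradicts Lemma \ref{lem:LY}(b).
\end{proof}

From now on we index the blocks of $z$ by $b$, writing $z=(z_b)_b$. For block $b$, let $\rho_b$ be its largest rate and $\alpha_b$ its value of $\alpha$. Let $\theta_{b,m}$ be the last row of $O_m^{-1}$, and let $e^{-S_b(m)}$ be the modulus of the last entry of $\Lambda_m$. For a parameter $K$ and integers $\tau\ge1$ put
\[
\cD_\tau=\big([z_b]_{\rho_b\tau-K}\big)_b .
\]

\begin{lemma}\label{lem:porous}
There is $c_0>0$ with the following property. Let $\eps>0$, let $K$ be large in terms of $\eps$, and let $k\ge2K$. For all large $T$, if $\tau$ is uniform in $\{1,\dots,T\}$ and independent of $\eta$, then with probability at least $1-\eps$
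\begin{equation}\label{eq:porous}
\Ent_\eta\big([\theta_{b,k}z_b]_{\rho_b\tau}\,\big|\,\cD_\tau,u_k\big)\le(1-c_0)K\quad\text{for all }b .
\end{equation}
\end{lemma}

\begin{proof}
Fix $b$, and put $V=[\theta_{b,k}z_b]_{\rho_b\tau}$ and $L=\sqrt K$. Let $m=m(\tau)$ be the first time at which $S_{b'}(m)\ge\rho_{b'}\tau-K-L$ for some $b'$, and let $v=u_m$. For large $\tau$ we have $m\ge k$, and the left side of \eqref{eq:porous} equals
\[
\Inf_\eta(v;V\mid\cD_\tau,u_k)+\Ent_\eta(V\mid\cD_\tau,v).
\]

With $M=\lceil K/\min_{b'}\rho_{b'}\rceil$, the first term is at most $\Inf_\eta(v;\cD_{\tau+M}\mid\cD_\tau)+O(1)$. Let $\tau_i$ be the least $\tau$ with $m(\tau)>i$; it is a function of $u_i$. Apply the chain rule to the letters of $v$ and sum over $\tau$. For each letter the sum telescopes, so
\[
\sum_{\tau\le T}\Inf(v;\cD_{\tau+M}\mid\cD_\tau)\le M\sum_{i\le CT}\Inf(\omega_{i+1};z\mid\cD_{\tau_i},u_i).
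\]
The pair $(\cD_{\tau_i},u_i)$ determines $z^i$ up to $O(e^{-L})$. By Lemma \ref{lem:predict}(b), the summands on the right tend to $0$ uniformly as $K\to\infty$. So the first term is $o(K)$ for all but a proportion $o(1)$ of the pairs $(\tau,\eta)$.

For the second term, fix $v$. The conditional entropy of $V$ is always at most $K+O(1)$. We improve this on the event
\[
\Omega_b=\{S_{b'}(m)\le\rho_{b'}\tau-\sqrt\tau\ \text{ for all }b'\ne b\},
\]
which is determined by $v$. On $\Omega_b$, for large $\tau$, the stopping is caused by $b$, so $S_b(m)=\rho_b\tau-K-L+O(1)$. Let $x$ denote the last coordinate of $z_b$, and $z^-$ the remaining coordinates of $z$. Since $\theta_{b,k}-\theta_{b,m}=O(2^{-k})$, the variables $\cD_\tau$ and $[x^m]_{K+L}$ leave $O(1)$ possibilities for $V$. Moreover, $\cD_\tau$ determines $(z^-)^m$ up to $O(2^{-m}+e^{K-\sqrt\tau})$. For fixed $Q$ and large $\tau$, the conditional entropy of $V$ is therefore at most $G(\eta^m)+O(1)$, where
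\[
G(\eta)=\Ent_\eta([x]_{K+L}\mid[z^-]_Q).
\]
By Lemma \ref{lem:LY}(a) and martingale convergence, we can choose $Q=Q(K)$ so that the event $G>\frac12(1+\alpha_b)K$ has probability $o(1)$ as $K\to\infty$. Each positive value of $m(\tau)$ is taken for $O(1)$ values of $\tau$, and $m(\tau)=O(\tau)$. So the same estimate holds for $G(\eta^{m(\tau)})$, on average over $\tau$. For all but a proportion $o(1)$ of the pairs $(\tau,\eta)$, we conclude that
\[
\Ent_\eta(V\mid\cD_\tau,v)\le K-\tfrac12(1-\alpha_b)\,\PP(\Omega_b\mid\eta)\,K+o(K).
\]

It remains to bound $\PP(\Omega_b\mid\eta)$ from below. Up to $O(1)$, the numbers $S_{b'}(\tau)$ are linear forms in $\kappa(u_\tau)$. These forms are linearly independent, because the blocks have disjoint interiors. By (C), the event
\[
S_b(\tau)\ge\rho_b\tau,\qquad S_{b'}(\tau)\le\rho_{b'}\tau-\sqrt\tau\quad(b'\ne b)
\]
has probability bounded below for large $\tau$, uniformly in $\eta$ and $K$. Since the $S_{b'}$ are increasing, this event implies $m\le\tau$ and then $\Omega_b$.
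\end{proof}

On the space of values of $z$ we use the norm $|x|_\tau=\max_be^{\rho_b\tau}|x_b|$. For a signed measure $\mu$, let $\|\mu\|_\tau$ be the supremum of $\int\Phi\,d\mu$ over all $\Phi$ that are bounded by $1$ and $1$-Lipschitz for $|\cdot|_\tau$. For $w\in A^k$, let $\mu_{\eta,w}$ be the law of $z$ given $\eta$ and $u_k=w$. Note that $\theta_{b,k}$ is determined by $(\eta,w)$.

\begin{lemma}\label{lem:noninvariance}
Let $c_1,C_1>0$, let $K$ be large in terms of these, and assume \eqref{eq:porous} for $(\tau,\eta)$. Let $v_w$, $w\in A^k$, be vectors with $|v_w|_\tau\le C_1$. Suppose that for some $b$ we have $|\theta_{b,k}(v_w)_b|\ge c_1e^{-\rho_b\tau}$ for all but a proportion $c_0/8$ of the words $w$. Then the average over $w$ of $\|\mu_{\eta,w}-\mu_{\eta,w}*\delta_{v_w}\|_\tau$ is at least $c_0e^{-K}/4$.
\end{lemma}

\begin{proof}
The values of $[\theta_{b,k}z_b]_{\rho_b\tau}$ cut each cell of $\cD_\tau$ into strips. Let $U_w$ be the union of the strips that carry at least the fraction $e^{-(1-c_0/2)K}$ of the $\mu_{\eta,w}$-mass of their cell, omitting cells of mass zero. A cell contains at most $e^{(1-c_0/2)K}$ such strips. By \eqref{eq:porous} and Markov's inequality, the average of $\mu_{\eta,w}(U_w)$ is at least $c_0/2$.

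Put $\Phi_w=\max(0,1-{\rm dist}_\tau(\cdot,U_w))$. Let $w$ be nonexceptional and let $x$ be any point. The points $x+iv_w$, $1\le i\le e^K$, come within distance $1$ of boundedly many cells, and boundedly many of these points come within distance $1$ of a given strip. Hence the mean over $i$ of $\Phi_w(x+iv_w)$ is $O(e^{-c_0K/2})$, with a constant depending on $c_1$ and $C_1$. Integrating in $x$ and using the triangle inequality gives
\[
\mu_{\eta,w}(U_w)-O(e^{-c_0K/2})\le e^K\|\mu_{\eta,w}-\mu_{\eta,w}*\delta_{v_w}\|_\tau .
\]
Now sum over the nonexceptional $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We derive a contradiction from \eqref{eq:standing}. Let $u=u_m$. Let $\cC$ be the tuple of the classes of the maps $T_m$ of the blocks, with representative $T_\cC$. All affine maps below act blockwise.

\emph{Step 1: little information.} The class $\cC$ gives a point $T_m(x)$ with $x$ bounded. So Lemma \ref{lem:predict}(c) yields $\Ent(u\mid\cC)\le\beta m+o(m)$. On the other hand, $T_m(y^m+O^mx)=y+O\Lambda_mx$. The matrix $O$ is a function of $z$ by Lemma \ref{lem:orientation}, and $\Lambda_m$ takes $m^{O(1)}$ values up to bounded factors. Hence $\Ent(\cC\mid z)=O(\log m)$, and $\Ent(u\mid\cC,z)\ge\beta m-O(\log m)$. Therefore
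\begin{equation}\label{eq:little}
\Ent(u\mid\cC)=\beta m+o(m),\qquad\Inf(u;z\mid\cC)=o(m).
\end{equation}

Regard $z$ as a function $z(\eta,\xi)$ on $Z\times\Xi$. Define a map on $\Xi$, determined by $u$ and the past, by
\[
f=T_\cC^{-1}\circ T_m\circ z(\eta^m,\cdot).
\]
Then $T_\cC^{-1}z=f(\xi^m)$, where $\xi^m$ is independent of $u$ and the past. The maps $f$ are uniformly bounded. The coordinates of a difference of two of them are rational functions of bounded degree, with denominators bounded above and below. For such functions the supremum norm, the Lipschitz norm and the maximum over a suitable fixed finite set $\Xi_0$ are all comparable. Put
\[
p_\tau=\big([f_b(\zeta)]_{\rho_b\tau}\big)_{b,\ \zeta\in\Xi_0}.
\]

\emph{Step 2: branching.} By Lemma \ref{lem:separation} there is an integer $C_2$ such that $(p_{C_2m},\cC)$ determines $u$ with probability tending to $1$. Let $\tau$ be uniform in $\{1,\dots,C_2m\}$ and independent of $\omega$. For fixed $M$ and large $m$, the chain rule and \eqref{eq:little} show that $\Ent(p_{\tau+M}\mid p_\tau,\cC)$ has mean at least $\beta M/(2C_2)$.

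Let $u'$ be a conditionally independent copy of $u$ given $(p_\tau,\cC)$, with associated map $f'$. Call two values of $p_{\tau+M}$ adjacent if all their corresponding cubes touch. If, for given $(p_\tau,\cC)$, two independent values are nonadjacent with probability $\eps$, then the conditional entropy of $p_{\tau+M}$ is $O(1+\eps M)$. Fixing $M$ large, we obtain constants $c_2,c_3>0$ such that
\begin{equation}\label{eq:branch}
\sup_\Xi|f'-f|_\tau=O(1)\ \text{ always},\qquad\PP\big(\sup\nolimits_\Xi|f'-f|_\tau\ge c_3\big)\ge c_2 .
\end{equation}

\emph{Step 3: almost invariance.} Fix $k$. Let $w=(\omega_{m+1},\dots,\omega_{m+k})$, and let $\nu_w$ be the law of $\xi^m$ given $w$. By \eqref{eq:little} we have $\Inf(u;f(\xi^m),w\mid\cC)=o(m)$. So for every fixed $M'$ the chain rule shows that the mean of
\[
\Inf(p_{\tau+M'};f(\xi^m),w\mid p_\tau,\cC)
\]
tends to $0$. By Pinsker's inequality, the laws of $f(\xi^m)$ given $(p_{\tau+M'},\cC,w)$ and given $(p_\tau,\cC,w)$ are close in total variation on average. The first law is within $O(e^{-M'\min_b\rho_b})$ of $f_*\nu_w$ in the norm $\|\cdot\|_\tau$. The same applies to $f'$, with the same second law. Letting $m\to\infty$ and then $M'\to\infty$, we get
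\[
\EE\,\|f_*\nu_w-f'_*\nu_w\|_\tau\longrightarrow0 .
\]
Let $L$ be the linear part of $T_\cC^{-1}T_m$. Both $L$ and $L^{-1}$ are bounded. Put $v=L^{-1}(f'-f)$, and let $v_w$ be the value of $v$ at a point of $w\cdot\Xi$. Then $|v_w|_\tau\le C_1$ for a constant $C_1$, and $|v-v_w|_\tau=O(2^{-k})$ on $w\cdot\Xi$. Consequently
\begin{equation}\label{eq:almost}
\limsup_{m\to\infty}\EE\,\|\mu_{\eta^m,w}-\mu_{\eta^m,w}*\delta_{v_w}\|_\tau=O(2^{-k}).
\end{equation}

\emph{Step 4: transversality.} On the event in \eqref{eq:branch}, choose a block $b=[j,l]$ with $\sup|f'_b-f_b|\ge c_3e^{-\rho_b\tau}$. Let $\theta(\xi)$ be the last row of $O^{-1}$ for this block, computed from $Y(\eta^m,\xi)$. The vector $v_b(\xi)$ depends only on the $j$-plane of the flag $\xi$. Adding a small multiple of column $l$ of $Y$ to column $a$, where $j<a<l$, fixes this plane. It subtracts from $\theta$ the same multiple of the row of $O^{-1}$ with index $a-j$. The rows of $O^{-1}$ form a uniformly nondegenerate basis. Working in a ball slightly smaller than $\Xi$, we conclude that $\sup|\theta v_b|\ge c\,e^{-\rho_b\tau}$ for a constant $c>0$.

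Apply (R) to the numerator of the rational function $\theta v_b$. This gives a constant $c_1>0$ such that $|\theta v_b|(\xi^m)\ge2c_1e^{-\rho_b\tau}$ outside an event of conditional probability $c_0/8$. For large $k$, the vectors $v_w$ therefore satisfy the hypotheses of Lemma \ref{lem:noninvariance} at the past $\eta^m$.

None of the constants $c_0,c_1,c_2,C_1$ depends on $K$ or $k$. The variable $\eta^m$ has the law of $\eta$ and is independent of $\tau$. Choose $K$ so large that Lemma \ref{lem:noninvariance} applies, and that \eqref{eq:porous} holds for $(\tau,\eta^m)$ outside an event of probability $c_2/2$. Then the left side of \eqref{eq:almost} is at least $c_0c_2e^{-K}/8$ for all large $k$. This is a contradiction.
\end{proof}

\section{From entropy to Lebesgue measure}\label{sect:lebesgue}

Fix $1\le j<n$, and let $W(\omega)$ be the span of the first $j$ columns of $\xi$. It depends only on the future, and it is also spanned by the first $j$ columns of $E$. We abbreviate $\chi=\chi(\lambda)$ and $\chi^*=\chi^*(\lambda)$, with the forms \eqref{eq:chi}.

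\begin{thm}\label{thm:planes}
Let $A$ be a Schottky system with $\chi<\min(\hh,\chi^*)$. For every set $\Omega$ of futures of probability one, $\bigcup_{\omega\in\Omega}W(\omega)$ contains a compact set of positive Lebesgue measure.
\end{thm}

We apply Theorem \ref{thm:entropy} twice. Applied to a column of $E$, it bounds the number of planes near a given point. This alone would only give full dimension. Applied to the rows of $E^{-1}$, it bounds the number of planes almost annihilated by a given frequency. The second bound is exponentially smaller than the first, and the difference yields an ${\rm L}^2$ estimate. Deriving absolute continuity from such a count of nontransversal branches goes back to Tsujii \cite{Ts}.

\begin{proof}
Let $E_a$ denote the columns of $E$, and $E_a^*$ the rows of $E^{-1}$. Put $\Delta=\min(\hh,\chi^*)-\chi>0$. Theorem \ref{thm:entropy} for the block $[j,n]$ gives
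\[
\Ent(\omega_1\mid\R E_j)=\hh-\chi .
\]
Let $J$ be the antidiagonal permutation matrix. The automorphism $g\mapsto J(g^T)^{-1}J$ takes $A$ to a Schottky system with Lyapunov vector $(-\lambda_n,\dots,-\lambda_1)$, and it turns the rows of $Y^{-1}$ into columns. For $l>j$ we have $\sum_{i<l}(\lambda_i-\lambda_l)\ge\chi^*$. So Theorem \ref{thm:entropy} also gives
\[
\Ent(\omega_1\mid\R E_l^*)\le\hh-\chi-\Delta\qquad(l>j).
\]

Fix $\eps>0$. Below, $C$ may depend on $\eps$, but the constants in $O(\eps)$ do not. Lemma \ref{lem:predict}(b) provides $q_j$ for $\R E_j$ and $q_l$ for $\R E_l^*$, each continuous on the product of $Z$ with a projective space. By the ergodic theorem and Fubini's theorem, we can fix one past and a compact set $\Omega_0\subset\Omega$ of positive probability such that, for $\omega\in\Omega_0$ and $0\le a\le a'\le m$,
\begin{align}
\prod_{a\le i<a'}q_j(\omega_{i+1}\mid\eta^i,E_j^i)&\ge C^{-1}e^{-(\hh-\chi)(a'-a)-2\eps m},\label{eq:qj}\\
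\prod_{a\le i<a'}q_l(\omega_{i+1}\mid\eta^i,(E_l^*)^i)&\ge C^{-1}e^{-(\hh-\chi-\Delta)(a'-a)-2\eps m}\qquad(l>j),\label{eq:ql}
\end{align}
and $\big|\log|D_m|-m\lambda\big|\le\eps m+C$. Since the past is fixed, $\eta^i$ is now determined by $u_i$. Call a word \emph{good} if it begins some element of $\Omega_0$.

Each $W(\omega)$ is a graph over the first $j$ coordinates. Let $\Phi$ be a smooth probability density on $\R^j$ supported within $\frac1{10}$ of $e_j$, and let $\mu_\omega$ be its lift to $W(\omega)$. Put
\[
\mu=\int_{\Omega_0}\mu_\omega\,d\PP(\omega).
\]
Let $\mu_u$ be the part of this integral coming from the futures that begin with the word $u$. It suffices to show that $\widehat\mu\in{\rm L}^2$.

For large $R$ put $M=\lceil\log_2R\rceil$ and $m=\lfloor c\log R\rfloor$. Here $c>0$ is independent of $\eps$, and so small that $m\le M$ and that $|D_{m,1}/D_{m,n}|\le R^{1/4}$ for all words.

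\emph{Step 1: points.} For each good word $v$ of length $M$, choose $\omega\in\Omega_0$ beginning with $v$, and form the box
\[
B_v=\Big\{\sum_ax_aE_a:\ |x_a|\le2\ \ (a\le j),\quad|x_j|\ge\tfrac12,\quad|x_a|\le|D_{M,a}/D_{M,j}|\ \ (a>j)\Big\}.
\]
By \eqref{eq:cocycle}, for $x\in B_v$ and $i\le M$ the line through $u_i^{-1}x$ is within $O(2^{-i}+2^{i-M})$ of $\R E_j^i$. Uniform continuity of $\log q_j$ and \eqref{eq:qj} give
\[
\prod_{m\le i<M}q_j(\omega_{i+1}\mid\eta^i,u_i^{-1}x)\ge C^{-1}e^{-(\hh-\chi)(M-m)-3\eps M}.
\]
For fixed $x$ the left side is defined for every word $v$ of length $M$. Its sum over all $v$ extending a given $u\in A^m$ equals $1$. Hence $x$ lies in at most $Ce^{(\hh-\chi)(M-m)+3\eps M}$ boxes $B_v$ with $v$ good and extending $u$.

Spread $\mu_\omega$ uniformly over the last $n-j$ sides of $B_v$. This gives a probability measure $\widetilde\mu_v$ on $B_v$ with density at most $Ce^{(\chi+O(\eps))M}$. These sides, and the distances between the planes of futures beginning with $v$, are $O(2^{-M})$. So the $\mu_v$-mass of a ball of radius $1/R$ is at most $e^{-\hh M}$ times the $\widetilde\mu_v$-mass of a concentric ball of radius $C/R$. Summing over $v$ yields
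\[
\sup_x\mu_u(B(x,1/R))\le CR^{-n+O(\eps)}e^{-(\hh-\chi)m}.
\]
By Plancherel's theorem, applied to $\mu_u$ convolved with a bump function at scale $1/R$,
\[
\int_{|\zeta|\le R}|\widehat\mu_u|^2\le CR^n\,\mu_u(\R^n)\,\sup_x\mu_u(B(x,1/R)).
\]
Therefore
\begin{equation}\label{eq:square}
\sum_{u\in A^m}\int_{|\zeta|\le R}|\widehat\mu_u(\zeta)|^2\,d\zeta\le CR^{O(\eps)}e^{-(\hh-\chi)m}.
\end{equation}

\emph{Step 2: frequencies.} Let $\zeta$ be a row vector with $R/2\le|\zeta|\le R$. Call $u\in A^m$ \emph{resonant} if the restriction of $\zeta$ to $W(\omega)$ has norm at most $R^{1/2}$ for some $\omega\in\Omega_0$ beginning with $u$. For this $\omega$ and $i\le m$, \eqref{eq:cocycle} gives
\[
\zeta u_i=\sum_a(\zeta E_a)\,D_{i,a}\,(E_a^*)^i .
\]
Let $l(i)$ be the index of a coefficient of largest modulus. By the choice of $c$ we have $l(i)>j$ when $R$ is large.

The ratio of the moduli of two nonzero coefficients with indices $a<a'$ at least doubles at each step. So $l(i)$ is nonincreasing in $i$. Moreover, for any $\eps'>0$, the line through $\zeta u_i$ is within $\eps'$ of $\R(E^*_{l(i)})^i$ for all but $O_{\eps'}(1)$ values of $i$. Applying \eqref{eq:ql} on each interval where $l(i)$ is constant, we find
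\[
\prod_{i<m}q_{l(i)}(\omega_{i+1}\mid\eta^i,\zeta u_i)\ge C^{-1}e^{-(\hh-\chi-\Delta+O(\eps))m}.
\]
For a fixed sequence $l(\cdot)$ the left side sums to $1$ over $u\in A^m$, and there are at most $(m+1)^n$ nonincreasing sequences. Hence at most $Ce^{(\hh-\chi-\Delta+O(\eps))m}$ words are resonant.

\emph{Step 3: conclusion.} Since $\widehat\Phi$ decays rapidly, the nonresonant words contribute $O(R^{-n})$ to $\widehat\mu(\zeta)$ in total. The Cauchy--Schwarz inequality and \eqref{eq:square} now give
\[
\int_{R/2\le|\zeta|\le R}|\widehat\mu|^2\le CR^{O(\eps)}e^{-\Delta m}+CR^{-n}\le CR^{O(\eps)-c\Delta}+CR^{-n}.
\]
For small $\eps$ this is summable over dyadic $R$. So the nonzero measure $\mu$ has an ${\rm L}^2$ density. Its support is a compact subset of $\bigcup_{\omega\in\Omega_0}W(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recurrence}]
The statement is invariant under conjugation. Take the Schottky system $A\subset[\Gamma,\Gamma]$ of Proposition \ref{prop:construction}, and let $\Omega$ be the set of futures with $\kappa(u_m)/m\to\lambda$. For $\omega\in\Omega$ and $x\in W(\omega)$, \eqref{eq:cocycle} gives
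\[
|u_m^{-1}x|=|E^mD_m^{-1}E^{-1}x|\le e^{-\lambda_jm+o(m)}|x|\longrightarrow0 .
\]
By Theorem \ref{thm:planes}, these vectors $x$ include a set of positive measure.
\end{proof}

\section{Examples and remaining cases}\label{sect:ex}

The exponent $\delta_*$ can only grow when a group is enlarged. So a small subgroup can prevent all Zariski dense groups containing it from being admissible. For a discrete subgroup $\Lambda$ of $\SL(2,\R)$ or $\SL(2,\mathbb C)$, let $\delta_\Lambda$ be its usual critical exponent, the abscissa of convergence of $\sum_{\gamma\in\Lambda}\|\gamma\|^{-2s}$.

\begin{cor}\label{cor:corner}
Let $n\ge3$, and let $\Lambda<\SL(2,\R)$ be discrete with $\delta_\Lambda>\frac12$, for instance of finite index in $\SL(2,\mathbb Z)$. No closed Zariski dense subgroup of $\GL(n,\R)$ containing $\Lambda\oplus\mathbf 1_{n-2}$ is admissible.
\end{cor}

\begin{proof}
We have $\varphi_*(\kappa(\gamma\oplus\mathbf1))=\log\|\gamma\|$, so $\delta_*(\Lambda\oplus\mathbf 1)=2\delta_\Lambda>1$. Now apply Lemma \ref{lem:structure} and Theorem \ref{thm:main}(b).
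\end{proof}

\begin{ex}
Zariski density cannot be dropped from Theorem \ref{thm:main}(b), and admissibility can be destroyed by arbitrarily small perturbations that preserve discreteness.

Take a classical Schottky group $\Lambda<\SL(2,\R)$ with $\delta_\Lambda>\frac12$. Enlarge it by two generators to a classical Schottky group $\Lambda'$. Let $H_0$ be generated by $2\cdot\mathbf1_n$ and $\Lambda'\oplus\mathbf1_{n-2}$, where $n\ge3$. The transpose of $\Lambda'$ has a null limit set in the projective line, and a fundamental domain $\Sigma$ on its complement. The set
\[
\{x:\ [x_1:x_2]\in\Sigma,\ 1\le|(x_1,x_2)|<2\}
\]
is then a fundamental domain for the dual action of $H_0$ on a conull set, where the action is free. Thus $H_0$ is admissible, although $\delta_*(\Gamma_{H_0})>1$.

The group $\Lambda'\oplus\mathbf1$ is projective Anosov, so its small perturbations in $\SL(n,\R)$ remain discrete and free \cite{GW}. A generic small perturbation of the two added generators makes the group Zariski dense. By Corollary \ref{cor:corner}, the resulting discrete group, which is isomorphic to $H_0$, is not admissible.
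\end{ex}

\begin{ex}
For $n=4$, the exponent $\delta_*$ in Theorem \ref{thm:main}(b) cannot be replaced by $\delta$.

Take a classical Schottky group $\Lambda<\SL(2,\mathbb C)$ with $\delta_\Lambda>1$ \cite{Bea}. Enlarge it by two generators to a classical Schottky group $\Lambda'=\langle a_1,\dots,a_q\rangle$, so that $\delta_{\Lambda'}<2$. View both groups inside $\SL(4,\R)$. Then $\varphi(\kappa(\gamma))=2\log\|\gamma\|$, and hence $\delta(\Lambda)=\delta_\Lambda>1$.

Let $U_i^-$ be the preimage in $\R{\rm P}^3$ of the closed repelling disc of $a_i$ in $\mathbb C{\rm P}^1$. Let $U_i^+$ be the closure of $a_i(\R{\rm P}^3\setminus U_i^-)$; it serves as the repelling set of $a_i^{-1}$. These $2q$ compact sets are disjoint. The Jacobian of a reduced word $\gamma$ on $\R{\rm P}^3$ is $(|x|/|\gamma x|)^4$. Its supremum outside the repelling set of the last letter is $O(\|\gamma\|^{-4})$. As $\delta_{\Lambda'}<2$, there is $m$ such that these suprema, summed over the reduced words of length $m$, total less than $1$.

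The disjointness and this inequality persist when the two added generators are slightly perturbed in $\SL(4,\R)$, with the $U_i^-$ kept fixed. Choose the perturbed group $\Gamma$ to be Zariski dense. By ping-pong it is discrete and free. The translates of the complement of $\bigcup_iU_i^\pm$ are disjoint, and by the chain rule for the Jacobians they cover almost all of $\R{\rm P}^3$. By Theorem \ref{thm:fuehr}, the group generated by $2\cdot\mathbf1_4$ and $\Gamma^T$ is admissible. Yet $\delta(\Gamma^T)\ge\delta(\Lambda)>1$.
\end{ex}

\begin{rem}
For a Zariski dense group, Lemma \ref{lem:structure} and Theorem \ref{thm:main} decide admissibility unless $\delta_*\le1\le\delta$. In odd dimensions this leaves the single value $\delta=1$. The proof above does not reach it, because Proposition \ref{prop:construction} and Theorem \ref{thm:planes} both use a strict excess of entropy.
\end{rem}

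\end{document}
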